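# Provable estimation of the master stability function from one recorded variable of one noisy oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reservoir computers have been found numerically to estimate the master stability function (MSF) from the full state of an uncoupled oscillator. We prove that it is enough to record the variables through which the coupling acts, provided that they carry dynamical noise and that the unrecorded variables are noise-free and contracting. The estimator probes a reservoir trained by ridge regression and uses no model of the oscillator. For the noisy Lorenz system with $X\to X$ coupling, it converges to the MSF at every complex coupling strength from the single variable $X$. Counterexamples show that neither the noise condition nor the contraction can be dropped.

---

Whether a network of identical oscillators synchronizes stably is decided by one function of a complex variable, the master stability function (MSF), evaluated at the scaled eigenvalues of the network Laplacian [1]. Computing the MSF normally requires the equations of the oscillator.

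Hart [2] showed numerically that a reservoir computer trained on one uncoupled oscillator can stand in for these equations. That method uses every state variable. It also works best for reservoirs of small spectral radius, because slow reservoir modes can mask the exponents of the oscillator [2,3]. More recently, Fan et al. [4] predicted synchronization transitions with reservoirs trained on an isolated oscillator and a coupled pair. We know of no convergence proof for these methods, and of no method that obtains the MSF from a scalar record.

In this work we provide both. We first prove that dynamical noise converts prediction accuracy into accuracy of the linear response. This holds for any predictor, whatever its spectral radius. We then show that the response of the recorded variables determines the sign of the MSF, and determines its value under a mild further condition. Finally, we construct a reservoir computer whose estimate converges. All results are analytical.

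Several ingredients have precedents. Consistent estimators of the largest Lyapunov exponent are known for noisy autoregressions of finite order [5–7], and we borrow from them the use of a slowly growing time horizon. Here the memory of the record is infinite, and the exponent belongs to a coupled system that is never observed. Burghi et al. [8] used contraction of the unrecorded variables to identify parametric neuron models under feedback. Banerjee et al. [9] observed that dynamical noise helps reservoirs to infer causal links.

## 1. Networks of Noisy Oscillators

Split the state as $x=(y,z)$, where $y\in\mathbb R^d$ is recorded and $z\in\mathbb R^q$ is hidden. The uncoupled oscillator is

$$dy=f(y,z)\,dt+\sigma\,dw,\qquad dz=g(y,z)\,dt. \tag{1}$$

Here $w$ is a standard Brownian motion and $\sigma$ is an invertible matrix, which may be arbitrarily small. None of $f,g,\sigma,q$ is known. The case $q=0$ is the full-state setting of Ref. [2].

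In a network with Laplacian $L$, node $i$ obeys

$$dy_i=\Big[f(y_i,z_i)-\epsilon\sum_jL_{ij}H(y_j)\Big]dt+\sigma\,dw,\qquad dz_i=g(y_i,z_i)\,dt. \tag{2}$$

As in Ref. [2], the coupling function $H$ is known. The noise is common to all nodes, so that the synchronized state exists. We make three assumptions.

- **(A1)** $f,g,H$ are $C^2$. They and their first two derivatives grow at most polynomially.
- **(A2)** The trajectory $x_t$, $t\in\mathbb R$, is a stationary ergodic solution of Eq. (1) with finite moments of all orders.
- **(A3)** For some $\gamma>0$, $\zeta\cdot g_z(y,z)\zeta\le-\gamma|\zeta|^2$ for all $y,z,\zeta$, possibly after a linear change of the hidden coordinates.

Subscripts on $f$ and $g$ denote Jacobians. Neuron models with current noise and gap-junction coupling have the structure of Eqs. (1)–(2), with $y$ the membrane voltage.

Let $K$ be $\epsilon$ times an eigenvalue of $L$. The master stability equation is

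$$\frac{d}{dt}\begin{pmatrix}\eta\\ \zeta\end{pmatrix}=A(t)\begin{pmatrix}\eta\\ \zeta\end{pmatrix},\qquad A=\begin{pmatrix}f_y-K\,dH&f_z\\ g_y&g_z\end{pmatrix}, \tag{3}$$

with coefficients evaluated along $x_t$. Let $\Phi(t,s)$ be its propagator. The MSF is $\Lambda(K)=\lim_{t\to\infty}t^{-1}\log\|\Phi(t,0)\|$.

Let $\Psi(t,s)$ be the propagator of $\dot\zeta=g_z\zeta$. Its top exponent $\lambda_z\le-\gamma$ is the conditional Lyapunov exponent of the hidden variables [10]. We set $\lambda_z=-\infty$ if $q=0$.

We call the oscillator *minimal at $K$* if, almost surely, neither Eq. (3) nor its adjoint has a nonzero solution whose $y$-component vanishes throughout $[0,1]$. This is automatic when $q=0$.

## 2. Reservoir Computing

The data are samples $y[n]=y_{n\tau}$. We write $[t]$ for the last sampling time not after $t$.

A *predictor* is any measurable rule $\hat G_t[y]$ that estimates the drift $f(x_t)$ from the samples up to time $t$. It may use independent random weights. A one-step forecaster $\hat y$, such as the echo state network of Ref. [2], gives the predictor $(\hat y[n+1]-y[n])/\tau$. The error of a predictor on a window $[0,m]$ is

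$$\mathcal E=\frac1m\int_0^m\mathbb E\,\big|\hat G_t[y]-f(x_t)\big|\,dt. \tag{4}$$

For the convergence theorem we use a delay line [11] followed by random cosine nodes [12]. Given a large record length $T$, set

$$k=\lfloor(\log T)^{1/4}\rfloor,\quad \tau=1/k,\quad N=\lceil T^{1/3}\rceil,\quad \alpha=T^{2/3},\quad h=k^{-1/3},\quad m=\lfloor(\log k)^{1/3}\rfloor. \tag{5}$$

The reservoir state is

$$v[n]=(y[n],\dots,y[n-k^2+1]),\qquad r_i[n]=N^{-1/2}\cos(\omega_i\cdot v[n]+\varphi_i),\quad i=1,\dots,N. \tag{6}$$

The weights $\omega_i\sim\mathcal N(0,e^{2k}I)$ and the phases $\varphi_i$, uniform on $[0,2\pi]$, are drawn independently.

We record on $[-k,T]$ and cut $[0,T]$ into $J=\lfloor T/m\rfloor$ blocks of length $m$. On block $\nu$ the predictor is $W_\nu r[n]$, where $W_\nu$ is fitted by ridge regression to the earlier blocks:

$$W_\nu=\arg\min_W\Big\{\sum_{\nu'<\nu}\ell_{\nu'}(W)+\alpha|W|^2\Big\},\qquad \ell_\nu(W)=\tau\!\!\sum_{n\in\text{block }\nu}\Big|Wr[n]-\frac{y[n+1]-y[n]}{\tau}\Big|^2. \tag{7}$$

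Throughout, $|\cdot|$ is the Euclidean or Frobenius norm and $\|\cdot\|$ is the operator norm.

## 3. Master Stability Function from a Probed Reservoir

We do not linearize the internal dynamics of the reservoir. We estimate instead the response of $y$ to a kick in $y$,

$$R_K(t,s)=\Pi\,\Phi(t,s)\,\Pi^{\mathsf T},\qquad \Pi=(I\ \ 0).$$

Define the step response of the drift,

$$\Gamma(t,s)=f_y(x_t)+f_z(x_t)\int_s^t\Psi(t,u)\,g_y(x_u)\,du,\qquad \Gamma_K(t,s)=\Gamma(t,s)-K\,dH(y_t).$$

Solving Eq. (3) for $\zeta$ and writing $\eta$ as the integral of $\dot\eta$ gives

$$\partial_tR_K(t,s)=\Gamma_K(t,s)+\int_s^t\Gamma_K(t,u)\,\partial_uR_K(u,s)\,du,\qquad R_K(s,s)=I. \tag{8}$$

The hidden variables enter only through $\Gamma$. This suggests three steps on a window $[0,m]$.

**Probe.** Let $b_s(t)=\min\{(t-s)_+,h\}$. With the readout frozen, replay the record with this ramp added to its $i$th component. Form the matrix with columns

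$$h^{-1}\big(\hat G_t[y+b_se_i]-\hat G_t[y]\big),\qquad i=1,\dots,d.$$

Let $\hat\Gamma(t,s)$ be its projection onto the ball of radius $m$. The physical oscillator is never perturbed.

**Couple.** Solve Eq. (8) with $\Gamma_K$ replaced by $\hat\Gamma(t,s)-K\,dH(y_{[t]})$, and call the solution $\hat R_K$. The same probes serve for every $K$ and $H$.

**Measure growth.** For a kernel $R$, let

$$\mathcal L_m[R]=\max_{\substack{0\le j,\ l\le m-1\\ l-j\ge m/2}}\frac{\log\rho_{jl}}{l-j},\qquad \rho_{jl}=\int_j^{j+1}\!\!\int_l^{l+1}|R(t,s)|\,dt\,ds, \tag{9}$$

where $j$ and $l$ are integers. The estimate $\hat\Lambda_T(K)$ is a median of $\mathcal L_m[\hat R_K]$ over the $J$ blocks.

## 4. Results

*Does a good forecast of one oscillator imply a good estimate of how it behaves when coupled?* Under our assumptions it does. Write $\|\cdot\|_1$ for the $L^1$ norm on $0\le s\le t\le m$. Proofs are in the Supplemental Material.

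**Theorem 1.** Assume (A1)–(A3), and let $m\ge2$ and $\tau\le h\le1$. There is an event $\Omega_m$ with $\mathbb P(\Omega_m^c)\le C/m$ such that, for every predictor and every $\kappa\ge0$,

$$\mathbb E\Big[\mathbf 1_{\Omega_m}\sup_{|K|\le\kappa}\|\hat R_K-R_K\|_1\Big]\le C(1+\kappa)\,m^5e^{2(1+\kappa)m^2}\Big(\frac{\mathcal E}{h}+\sqrt h\Big). \tag{10}$$

The constant $C$ depends only on the oscillator and $H$.

At a fixed horizon, the choice $h=\mathcal E^{2/3}$, when admissible, gives an error $O(\mathcal E^{1/3})$ for all $K$ in a disc at once. The predictor need not be differentiable, have short memory, or reproduce the attractor. The reason is that a slightly shifted record is almost as likely as the original one, so the predictor is accurate on both.

**Theorem 2.** Assume (A1)–(A3), and use the reservoir of Eqs. (5)–(7). For every $K\in\mathbb C$, as $T\to\infty$:

1. $\mathbb P\big(\hat\Lambda_T(K)>\Lambda(K)+\delta\big)\to0$ for every $\delta>0$.
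2. If $\Lambda(K)>\lambda_z$, or if the oscillator is minimal at $K$, then $\hat\Lambda_T(K)\to\Lambda(K)$ in probability.

In particular, whenever $\Lambda(K)\ne0$, the estimate has the correct sign with probability tending to one.

The last statement holds because $\lambda_z<0$. No mixing rate, spectral gap or continuity of Lyapunov exponents is assumed.

**Corollary.** Consider the Lorenz system with the standard parameters, in an ergodic stationary state.

1. With noise on $X$ and only $X$ recorded, $\hat\Lambda_T(K)$ converges in probability to the MSF of $X\to X$ coupling for every $K\in\mathbb C$.
2. With noise on all three variables and all three recorded, the same holds for each of the nine couplings of Ref. [2].

These statements concern the MSF along the noisy trajectory. The noisy record also carries the corresponding information about the noise-free oscillator.

**Proposition 1.** Suppose two oscillators satisfy (A1)–(A3) with a common $\gamma$, and their records have the same law. Then their noise-free versions have the same bounded output orbits. On each compactly supported ergodic measure, they have the same value of $\max\{\Lambda(K),-\gamma\}$ for every $K$.

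In contrast, a noise-free record does not determine the MSF, however long and precise it is.

**Proposition 2.** Let $d=1$ and $H(y)=y$.

1. Consider a noise-free oscillator satisfying (A1) and (A3), with $f_z$ bounded, on a compactly supported ergodic measure. For any $K\ne0$ and $M>0$, another such oscillator has exactly the same record and has $\Lambda(K)>M$. This applies to the Lorenz system, whose own MSF is negative for large real $K$.
2. If noise may also act on hidden variables, two oscillators satisfying (A1)–(A3) can have records with the same law and MSFs of opposite sign.
3. The same can happen for Eq. (1) if (A3) is dropped.

Thus the advantage of dynamical noise reported in Ref. [2] becomes a necessity when there may be hidden variables. Part 3 is the classical minimum-phase ambiguity of linear systems; see Ref. [13] for related obstructions.

Theorem 2 gives no rate. Any rate that is uniform over oscillators must be slow.

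**Proposition 3.** There is a smooth compact one-parameter family of fully recorded oscillators satisfying (A1)–(A3), and a constant $c>0$, with the following property. For large $T$ and any $K$, every estimator based on a continuous record of length $T$ errs by at least $c/\log T$, with probability at least $1/4$, on some member of the family.

## 5. Conclusions

We have proved that a reservoir computer can learn the MSF from an incomplete record of one oscillator. For the Lorenz system a single variable suffices. Working with the input–output response of the reservoir removes the need for a condition on its spectral radius, and dynamical noise ensures that this response is the correct one.

The result has limits. Convergence is in probability at each $K$. The parameters in Eq. (5) are chosen for the proof and are far from a practical tuning. The samples must be free of measurement error, and their spacing must tend to zero, although only logarithmically. The noise-free MSF is identified, but we do not estimate it. Convergence rates for particular oscillators, discrete-time maps, and unstable hidden dynamics are not treated here.

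---

# Supplemental Material

## S1. Justification for the probes

This section proves Theorem 1. Constants $C$ may change from line to line.

By (A1), (A2) and Eq. (1), $\sup_{[0,1]}|x_t|$ has moments of all orders. Put

$$Q=C_0\Big(1+\sup_{[0,m]}|x_t|\Big)^{p_0}.$$

We fix $C_0$ and $p_0$ large enough that $Q$ dominates $|\Gamma|$, the first two derivatives of $H$ on the convex hull of the record, and the finitely many polynomial factors below. Stationarity gives $\mathbb EQ^2\le Cm$. Hence $\Omega_m=\{Q\le m\}$ satisfies $\mathbb P(\Omega_m^c)\le C/m$.

**The true drift on a shifted record.** For a continuous path $\tilde y$ on $[0,m]$, let $\tilde z$ solve $\dot{\tilde z}=g(\tilde y,\tilde z)$ with $\tilde z_0=z_0$. It exists by (A3). Put $G_t[\tilde y]=f(\tilde y_t,\tilde z_t)$.

Take $\tilde y=y+b_se_i$ and $\Delta=\tilde z-z$. By (A3),

$$\frac{d}{dt}|\Delta|\le-\gamma|\Delta|+|g(\tilde y,z)-g(y,z)|.$$

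So $\Delta=O(h)$, where the implied factors in this paragraph are polynomial in $\sup_{[0,m]}|x_t|$. Taylor expansion gives $\dot\Delta=g_z\Delta+g_yb_se_i+O(h^2)$. We have $\|\Psi(t,u)\|\le e^{-\gamma(t-u)}$, and $b_s=h$ after time $s+h$. Therefore

$$\Delta_t=h\int_s^t\Psi(t,u)\,g_y(x_u)e_i\,du+O(h^2),\qquad t\ge s.$$

Expanding $f$ now yields

$$|G_t[\tilde y]-G_t[y]|\le Qh\quad(\text{all }t),\qquad |G_t[\tilde y]-G_t[y]-h\Gamma(t,s)e_i|\le Qh^2\quad(t\ge s+h). \tag{S1}$$

**The law of a shifted record.** The pair $(\tilde y,\tilde z)$ solves Eq. (1) from $x_0$, with $w$ replaced by $w+\int u\,dt$, where

$$u_t=\sigma^{-1}\big(\dot b_s(t)e_i+G_t[y]-G_t[\tilde y]\big).$$

This process is adapted. By Eq. (S1),

$$\mathbb E\int_0^m|u|^2dt\le C(h+mh^2\,\mathbb EQ^2)\le Cm^2h.$$

We use the following consequence of Girsanov's theorem [14]: for adapted $u$, the relative entropy of the law of $w+\int u\,dt$ with respect to Wiener measure is at most $\frac12\mathbb E\int|u|^2dt$. Apply it conditionally on the past before time $0$ and on the random weights.

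By pathwise uniqueness, $y$ and $\tilde y$ are the same function of $x_0$ and their respective noises. Pinsker's inequality therefore shows that their laws, taken jointly with the past and the weights, differ in total variation by at most $Cm\sqrt h$.

The functional $Z_t[\cdot]=\min\{2m,\ |\hat G_t[\cdot]-G_t[\cdot]|/h\}$ takes values in $[0,2m]$. Hence

$$\mathbb EZ_t[y+b_se_i]\le\mathbb EZ_t[y]+Cm^2\sqrt h. \tag{S2}$$

**The step response.** On $\Omega_m$, both $\Gamma$ and $\hat\Gamma$ lie in the ball of radius $m$, and projection onto this ball is nonexpansive. For $t\ge s+h$, Eq. (S1) then gives

$$|\hat\Gamma-\Gamma|(t,s)\le\sum_i\big(Z_t[y]+Z_t[y+b_se_i]+Qh\big).$$

The remaining strip has area at most $mh$, and on it the error is at most $2m$. Integrating and using Eq. (S2),

$$\mathbb E\big[\mathbf 1_{\Omega_m}\|\hat\Gamma-\Gamma\|_1\big]\le Cm^4\big(\mathcal E/h+\sqrt h\big). \tag{S3}$$

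Also $\mathbb E\big[\mathbf 1_{\Omega_m}|dH(y_t)-dH(y_{[t]})|\big]\le Cm\sqrt\tau\le Cm\sqrt h$. So Eq. (S3) holds for $\sup_{|K|\le\kappa}\|\hat\Gamma_K-\Gamma_K\|_1$ with an extra factor $1+\kappa$.

**The coupled response.** Write $(a*b)(t,s)=\int_s^ta(t,u)b(u,s)\,du$ and $V=\partial_tR_K$. Equation (8) gives $V=\sum_{j\ge1}\Gamma_K^{*j}$, and likewise for $\hat V$.

On $\Omega_m$, both kernels $\Gamma_K$ and $\hat\Gamma_K$ are bounded by $M=(1+\kappa)m$. Hence $|V|,|\hat V|\le Me^{M(t-s)}$. The integral of this bound in either variable is at most $e^{Mm}-1$. The resolvent identity

$$\hat V-V=(1+\hat V)*(\hat\Gamma_K-\Gamma_K)*(1+V),$$

with $1$ the identity for $*$, gives $\|\hat V-V\|_1\le e^{2Mm}\|\hat\Gamma_K-\Gamma_K\|_1$. Finally, $\|\hat R_K-R_K\|_1\le m\|\hat V-V\|_1$. This proves Eq. (10). ∎

## S2. The recorded response determines the exponent

**Lemma 1.** Assume (A1)–(A3), with $\sigma=0$ allowed, and fix $K$. Almost surely, $\limsup_m\mathcal L_m[R_K]\le\Lambda$. If $\Lambda>\lambda_z$, then $\mathcal L_m[R_K]\to\Lambda$ almost surely. If the oscillator is minimal at $K$, then $\mathcal L_m[R_K]\to\Lambda$ in probability.

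*Proof.* We first show that, almost surely,

$$\log\|\Phi(t,s)\|\le\Lambda(t-s)+o(m)\quad\text{uniformly in }0\le s\le t\le m. \tag{S4}$$

Given $\delta>0$, Kingman's theorem provides $S$ with $\mathbb E\log\|\Phi(S,0)\|\le S(\Lambda+\delta)$. For $t-s\ge S$, cut $[s,t]$ into intervals of length $S$ and two end pieces. Averaging over the offset of the cuts gives

$$\log\|\Phi(t,s)\|\le\frac1S\int_s^{t-S}\log\|\Phi(u+S,u)\|\,du+\int_s^{s+S}\|A\|\,du+\int_{t-S}^t\|A\|\,du.$$

By Birkhoff's theorem, the first term is at most $(\Lambda+\delta)(t-s)+o(m)$, uniformly in $s$ and $t$. The same theorem shows that integrals of $\|A\|$ over intervals of length at most $S$ are uniformly $o(m)$, which also covers $t-s<S$. This proves Eq. (S4), and with it the upper bound on $\mathcal L_m$. The same estimate holds for $\Psi$, with $\lambda_z$ in place of $\Lambda$.

Suppose $\Lambda>\lambda_z$, and fix $\mu\in(\lambda_z,\Lambda)$. Let $\Phi_1$ and $\Phi_2$ be the propagators of

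$$A_1=\begin{pmatrix}\mu I&f_z\\0&g_z\end{pmatrix},\qquad A_2=\begin{pmatrix}\mu I&0\\g_y&g_z\end{pmatrix}.$$

By the moment bounds and the Borel–Cantelli lemma, all coefficients are $O(m)$ on $[0,m]$. Since $A_1$ and $A_2$ are block triangular, it follows that $\|\Phi_i(t,s)\|\le e^{\mu(t-s)+o(m)}$.

We can write $A-A_1=E_1\Pi$ and $A-A_2=\Pi^{\mathsf T}E_2$. Variation of constants gives

$$\Phi(m,0)=\Phi_1(m,0)+\int_0^m\Phi_1(m,t)E_1(t)\,\Pi\Phi(t,0)\,dt,$$

$$\Pi\Phi(t,0)=\Pi\Phi_2(t,0)+\int_0^tR_K(t,s)E_2(s)\Phi_2(s,0)\,ds.$$

Therefore

$$\|\Phi(m,0)\|\le e^{o(m)}\Big(e^{\mu m}+\int_0^m\!\!\int_0^te^{\mu(m-t+s)}|R_K(t,s)|\,ds\,dt\Big). \tag{S5}$$

Suppose that $\mathcal L_m\le\lambda$ for infinitely many $m$, where $\mu<\lambda<\Lambda$. Split the integral into the unit cells of Eq. (9). Cells with $l-j\ge m/2$ contribute at most $e^{\lambda m+o(m)}$. By Eq. (S4), the others contribute at most $e^{(\mu+\Lambda)m/2+o(m)}$. Then $\Lambda\le\max\{\lambda,(\mu+\Lambda)/2\}<\Lambda$, a contradiction.

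Now suppose the oscillator is minimal at $K$. Define

$$c_1=\min_{|p|=1}\int_0^1|p^*\Phi(1,s)\Pi^{\mathsf T}|\,ds,\qquad c_2=\min_{|\xi|=1}\int_{m-1}^m|\Pi\Phi(t,m-1)\xi|\,dt.$$

Both are positive almost surely, and their laws do not depend on $m$. Factoring $\Phi(t,s)$ at the times $1$ and $m-1$ gives

$$\rho_{0,m-1}\ge c_1c_2\,\|\Phi(m-1,1)\|.$$

Thus $\mathcal L_m\ge\Lambda-o(1)$ in probability. ∎

## S3. Training the reservoir

Let $\mathcal E_\nu$ be the error (4) on block $\nu$. Write $r_t=r[n]$ for $n\tau\le t<(n+1)\tau$, and note that $|r_t|\le1$.

**Lemma 2.** With the parameters of Eq. (5), $J^{-1}\sum_\nu\mathcal E_\nu\le Ck^{-1/2}$ for large $T$.

*Proof.* **A good readout exists.** Regard a delay vector $v\in\mathbb R^D$, $D=dk^2$, as a step function on an interval of length $k-\tau$. Solve the hidden equation along it from $z=0$, and call the final value $\bar z(v)$. Put $U(v)=f(v_0,\bar z(v))$, where $v_0$ is the newest sample. By (A3), with $t=n\tau$,

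$$|\bar z(v[n])-z_t|\le e^{-\gamma(k-\tau)}|z_{t-k+\tau}|+\int_{t-k+\tau}^te^{-\gamma(t-u)}|g(y_{[u]},z_u)-g(y_u,z_u)|\,du.$$

Every $L^p$ norm of the right side is $O(k^{-1/2})$. Hence $U(v[n])$ has bounded moments, and $\mathbb E|U(v[n])-f(x_t)|^2\le C/k$ throughout the sampling interval.

On the cube $|v|_\infty\le2k$, (A1) and (A3) bound both $U$ and its Lipschitz constant by $Ck^p$ for some $p$. Let

$$\tilde U(v)=U(v)\min\{1,(2-|v|_\infty/k)_+\}.$$

Since $\mathbb P(|v[n]|_\infty>k)\le Ck^{-6}$, this cutoff costs $O(k^{-3})$ in mean square. Convolving $\tilde U$ with a Gaussian of standard deviation $e^{-k}$ changes it uniformly by at most $Ck^p\sqrt D\,e^{-k}$.

By Fourier inversion, as in Ref. [12], the smoothed function equals $\mathbb E_{\omega,\varphi}[c(\omega,\varphi)\cos(\omega\cdot v+\varphi)]$, where

$$c(\omega,\varphi)=2(2\pi)^{-D/2}e^{kD}\operatorname{Re}\Big(e^{-i\varphi}\!\int\tilde U(v')e^{-i\omega\cdot v'}dv'\Big).$$

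The support of $\tilde U$ has volume at most $(4k)^D$, so $|c|\le B:=e^{Ck^3}=T^{o(1)}$.

Let $W^*$ have columns $N^{-1/2}c(\omega_i,\varphi_i)$. Then $|W^*|\le B$, and $W^*r$ is an average of $N$ independent terms bounded by $B$. Consequently

$$\mathbb E|W^*r_t-f(x_t)|^2\le C/k+CB^2/N\le C/k. \tag{S6}$$

**Ridge regression does as well.** We use the standard analysis of regularized online learning [15]. Induction on $J$ gives

$$\sum_{\nu=1}^J\ell_\nu(W_{\nu+1})\le\sum_{\nu=1}^J\ell_\nu(W^*)+\alpha|W^*|^2.$$

The objective in Eq. (7) is $2\alpha$-strongly convex, so $|W_\nu-W_{\nu+1}|\le|\nabla\ell_\nu(W_\nu)|/(2\alpha)$. By convexity,

$$\ell_\nu(W_\nu)-\ell_\nu(W_{\nu+1})\le\frac{|\nabla\ell_\nu(W_\nu)|^2}{2\alpha}\le\frac4\alpha\big(m^2|W_\nu|^2+m\,\ell_\nu(0)\big).$$

Equation (1) gives $\mathbb E\ell_\nu(0)\le Cm/\tau$. Comparison with $W=0$ in Eq. (7) gives $\mathbb E|W_\nu|^2\le CT/(\tau\alpha)$. Therefore

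$$\frac1{Jm}\sum_\nu\mathbb E\big[\ell_\nu(W_\nu)-\ell_\nu(W^*)\big]\le C(mk+B^2)\,T^{-1/3}. \tag{S7}$$

Now $\ell_\nu(W)=\int|Wr_t|^2dt-2\int Wr_t\cdot dy_t+\ell_\nu(0)$, with integrals over block $\nu$. Both $W_\nu$ and $W^*$ are determined before the block starts, so the Itô integrals have mean zero. Thus the summand in Eq. (S7) equals

$$\mathbb E\int\big(|W_\nu r_t-f(x_t)|^2-|W^*r_t-f(x_t)|^2\big)\,dt.$$

Equations (S6) and (S7) and the Cauchy–Schwarz inequality finish the proof. ∎

**Proof of Theorem 2.** Apply Theorem 1 to each block. With $h=k^{-1/3}$, Lemma 2 shows that the block average of $\mathcal E_\nu/h+\sqrt h$ is $O(k^{-1/6})$. By Markov's inequality, the block average of $\mathbb P(\|\hat R_K-R_K\|_1>e^{-m^2})$ is at most

$$C/m+e^{C_Km^2}k^{-1/6}.$$

This tends to zero, because $m\to\infty$ and $m^3\le\log k$.

Fix a real $\lambda$. The map $\rho\mapsto\log\max\{\rho,e^{\lambda(l-j)}\}$ has Lipschitz constant at most $e^{|\lambda|m}$. So when $\|\hat R_K-R_K\|_1\le e^{-m^2}$,

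$$\big|\max\{\mathcal L_m[\hat R_K],\lambda\}-\max\{\mathcal L_m[R_K],\lambda\}\big|\le e^{|\lambda|m-m^2}\to0.$$

Take $\lambda<\Lambda(K)-\delta$. The true $\mathcal L_m[R_K]$ has the same law on every block. By Lemma 1, the expected fraction of blocks whose estimate exceeds $\Lambda(K)+\delta$ tends to zero. Under either hypothesis of part 2, so does the expected fraction below $\Lambda(K)-\delta$.

A median crosses such a threshold only if at least half of the blocks do. Markov's inequality completes the proof. ∎

## S4. The Lorenz system

With $\beta=8/3$, the drift is

$$\big(10(Y-X),\ \ X(28-Z)-Y,\ \ XY-\beta Z\big).$$

Assumption (A1) is immediate. The function $V=X^2+Y^2+(Z-38)^2$ has derivative $-20X^2-2Y^2-2\beta Z(Z-38)$ along the drift. With additive noise, the generator therefore maps $V^p$ to a function bounded above by $-c_pV^p+C_p$, for each integer $p\ge1$. Invariant measures exist, and all of them have moments of every order. Any ergodic one gives (A2). This proves part 2 of the Corollary, where $q=0$.

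For part 1,

$$g_z=\begin{pmatrix}-1&-X\\X&-\beta\end{pmatrix},$$

so (A3) holds with $\gamma=1$. It remains to check minimality. Almost surely $X$ has positive quadratic variation on every interval, so it is not $C^1$ on any interval.

Equation (3) reads

$$\dot\eta=-(10+K)\eta+10\zeta_1,\quad \dot\zeta_1=(28-Z)\eta-\zeta_1-X\zeta_2,\quad \dot\zeta_2=Y\eta+X\zeta_1-\beta\zeta_2.$$

If $\eta\equiv0$, then $\zeta_1\equiv0$ and $X\zeta_2\equiv0$. The solution therefore vanishes at some time, and hence identically.

An adjoint solution $(p_0,p_1,p_2)$ with $p_0\equiv0$ satisfies

$$(28-Z)p_1+Yp_2=0,\qquad \dot p_1=p_1-Xp_2,\qquad \dot p_2=Xp_1+\beta p_2.$$

Differentiate the first relation. The terms in $X$ cancel, leaving

$$(\beta Z+28-Z)p_1+(\beta-1)Yp_2=0.$$

Eliminating $Yp_2$ gives $(10Z-56)p_1=0$. On an interval where $p_1\ne0$ we would have $Z\equiv5.6$, and so $XY\equiv5.6\beta$. Then $X=5.6\beta/Y$ would be $C^1$ there, which is impossible. Hence $p_1\equiv0$ and $Xp_2\equiv0$, and the solution vanishes. The system is minimal at every $K$. ∎

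## S5. The noise-free oscillator

This section proves Proposition 1. By (A3), each bounded continuous past $y^*$ determines a unique bounded hidden trajectory $z^*$. It therefore determines a drift $G^*_t[y^*]=f(y^*_t,z^*_t)$. We show that $G^*$ is the same for both oscillators.

In the stationary state, (A3) makes $z_t$ a measurable function of the past of $y$. We may thus realize both oscillators with the same $y$. Both drifts are adapted to the filtration of $y$. By uniqueness of the semimartingale decomposition, they agree almost surely.

Choose $M$ such that, with positive probability, both states have norm at most $M$ at time $-S-1$. By stationarity, $M$ can be taken independent of $S$. Given the past at that time, the law of $y$ on $[-S-1,0]$ has full support among continuous paths with the correct starting point. Indeed, each such path is produced by some noise path, and the solution depends continuously on the noise.

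Both drifts are continuous in the path. They therefore agree on a path that moves linearly to $y^*_{-S}$ in unit time and then follows $y^*$. On this path the hidden states at time $-S$ are bounded independently of $S$. Letting $S\to\infty$ and using (A3) shows that the two functionals $G^*$ agree.

The bounded noise-free output orbits are the bounded solutions of $\dot y=G^*_t[y]$, so they coincide. Along each of them, Eq. (S1) recovers $\Gamma$ from $G^*$ as $h\to0$. Equation (8) then gives the same $R_K$ for both oscillators. Finally, Lemma 1 gives $\max\{\mathcal L_m[R_K],-\gamma\}\to\max\{\Lambda(K),-\gamma\}$. ∎

## S6. Oscillators that cannot be told apart

**Proof of Proposition 2.** *Part 1.* For $a>0$, add two hidden variables:

$$\dot y=f-a^3u_2,\qquad \dot z=g,\qquad \dot u_1=f-a^3u_2-(u_1-y),\qquad \dot u_2=-u_2+(u_1-y). \tag{S8}$$

The set $\{u_1=y,\ u_2=0\}$ is invariant and attracting, and on it the original dynamics are unchanged.

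With $y$ prescribed, the Jacobian of the pair $(u_1,a^{3/2}u_2)$ with respect to itself is $-I$ plus a skew matrix. The pair depends on $z$ only through $f$, and $f_z$ is bounded. Multiplying the pair by a small constant therefore gives (A3).

In Eq. (3) for this system, set $\xi_1=a(\delta u_1-\eta)$ and $\xi_2=a^2\delta u_2$. Then

$$\dot\eta=-a\xi_2+(f_y-K)\eta+f_z\zeta,\quad \dot\xi_1=aK\eta-\xi_1,\quad \dot\xi_2=a\xi_1-\xi_2,\quad \dot\zeta=g_y\eta+g_z\zeta.$$

The coefficient matrix is $aA_0$ plus a term bounded independently of $a$. The constant matrix $A_0$ is diagonalizable. Its eigenvalues are the three cube roots of $-K$, and $0$ with multiplicity $q$. Their largest real part is $\mu\ge|K|^{1/3}/2$.

In an eigenbasis, let $\xi_+$ collect the components with real part $\mu$, and let $\xi_-$ collect the rest. The latter have real parts at most $\mu-\delta$ for some $\delta>0$. Then

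$$\tfrac{d}{dt}|\xi_+|\ge a\mu|\xi_+|-C(|\xi_+|+|\xi_-|),\qquad \tfrac{d}{dt}|\xi_-|\le a(\mu-\delta)|\xi_-|+C(|\xi_+|+|\xi_-|).$$

For $a\delta>4C$, the cone $|\xi_-|\le|\xi_+|$ is invariant. Hence $\Lambda(K)\ge a\mu-2C$, which exceeds $M$ for large $a$.

For the Lorenz system itself, on its bounded attractor,

$$\tfrac12\tfrac{d}{dt}(\eta^2+|\zeta|^2)\le-(10+K)\eta^2+C|\eta||\zeta|-|\zeta|^2.$$

The right side is negative definite for large real $K$.

*Part 3.* Take $\sigma=1$ and the two linear systems

$$(f,g)=(-4y-2z,\ y-z),\qquad (f,g)=(-6y-12z,\ y+z).$$

Their transfer functions from noise to $y$ are $(s\pm1)/(s^2+5s+6)$. The records are thus centered Gaussian processes with the same spectrum. With coupling, the characteristic polynomials are $s^2+(5+K)s+6\pm K$. For real $K>6$, the first system is stable and the second is unstable.

*Part 2.* Apply Eq. (S8) to the first linear system, and add the same noise $dw$ to both $y$ and $u_1$. The set $\{u_1=y,\ u_2=0\}$ remains invariant, so the record is unchanged. The estimate in part 1 used only boundedness of the Jacobian. The MSF at $K=1$ therefore becomes positive for large $a$. ∎

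**Proof of Proposition 3.** We use the weak-mixing singularity of random matrix products studied by Derrida and Hilhorst [16]. Take $H(y)=y$, so that $\Lambda(K)=\Lambda(0)-\operatorname{Re}K$. For $0\le\theta\le1/2$, consider

$$dy_1=-3y_1\,dt+dw_1,\qquad d\begin{pmatrix}y_2\\y_3\end{pmatrix}=\begin{pmatrix}-2+\sin y_1&\theta\\ \theta&-2-\sin y_1\end{pmatrix}\begin{pmatrix}y_2\\y_3\end{pmatrix}dt+\begin{pmatrix}dw_2\\dw_3\end{pmatrix}.$$

The $2\times2$ matrix is at most $-\frac12I$, so the assumptions hold. The Jacobian is block triangular, and $\mathbb E\sin y_1=0$. Hence $\Lambda_0(0)=-2$.

For $\theta>0$, remove the scalar part $-2$ from the $2\times2$ block. Its propagator has nonnegative entries. Over a unit interval, every entry is at least $\theta/e$. Over an interval of length $S$, the diagonal entries are at least $e^{\pm I_S}$, where $I_S=\int\sin y_1\,dt$.

Alternate long and unit intervals. Keep the larger diagonal bound on each long interval, and switch coordinate as needed on the unit ones. This gives

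$$\Lambda_\theta(0)+2\ge\frac{\mathbb E|I_S|-\log(e/\theta)}{S+1}.$$

The autocovariance of $\sin y_1$ is $e^{-1/6}\sinh(e^{-3|t|}/6)>0$. The central limit theorem for the Ornstein–Uhlenbeck process therefore gives $\mathbb E|I_S|\ge c\sqrt S$ for large $S$. Choosing $S=C\log^2(e/\theta)$ yields

$$\Lambda_\theta(K)-\Lambda_0(K)\ge c/\log(e/\theta).$$

Conditionally on the path of $y_1$, the initial pair $(y_2,y_3)$ is centered Gaussian. Its covariance is uniformly bounded above and below, and is Lipschitz in $\theta$. The initial laws thus contribute $O(\theta^2)$ to the relative entropy between the records with parameters $\theta$ and $0$. By Girsanov's theorem, the evolution on $[0,T]$ contributes $O(\theta^2T)$.

For $\theta=c_1T^{-1/2}$ with $c_1$ small, the two laws are within $1/2$ in total variation. Their MSFs differ by at least $c/\log T$. Any estimator therefore errs by half this gap, with probability at least $1/4$, under one of the two laws. ∎
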